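\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Con}{Conjecture}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\PP{\mathbb P}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\nn}[1]{\langle #1\rangle}

\title[A short proof of sharp energy regularity and typicality]{A short proof
of sharp energy regularity and typicality for H\"older solutions of the Euler
equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

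\begin{document}

\begin{abstract}
The kinetic energy of a $C^\theta$ weak solution of the Euler equations,
$\theta<1/3$, is H\"older continuous with exponent $\frac{2\theta}{1-\theta}$.
De Rosa and Tione proved that every positive, slightly more regular function is
the energy of such a solution, that in a suitable complete metric space the
typical solution has an energy with no better regularity on any time interval,
and that smooth solutions are nowhere dense. We give a short proof of these three
theorems, which quotes no result from convex integration. The Reynolds stress is
allowed to be non-symmetric. As a consequence, every error made by the
oscillatory perturbation is the divergence of an explicit small matrix, and no
stationary phase argument is needed. The symmetry is restored in the gluing step,
whose error is controlled by a single linear transport equation.
\end{abstract}

\maketitle

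\noindent\textbf{Keywords:} Euler equations, kinetic energy, H\"older solutions,
convex integration, Baire category.

\medskip\noindent{\sc MSC (2020): 35Q31 - 35D30 - 76B03 - 26A21.}

\section{Introduction}

Let $\T^3=\R^3/\Z^3$. This note is about the incompressible Euler equations
\begin{equation}\label{E}
\left\{\begin{array}{l}
\partial_t v+\diver(v\otimes v)+\nabla p=0\\
\diver v=0
\end{array}\right.\qquad\text{in }\T^3\times[0,T],
\end{equation}
for a velocity $v$ and a pressure $p$. We call $v\in L^2(\T^3\times[0,T];\R^3)$ a
weak solution if it is divergence free in the sense of distributions and
\[
\int_0^T\!\!\int_{\T^3}(v\cdot\partial_t\phi+v\otimes v:\nabla\phi)\,dx\,dt=0
\]
for every divergence free $\phi\in C_c^\infty(\T^3\times(0,T);\R^3)$. Its kinetic
energy is
\[
e_v(t)=\int_{\T^3}|v|^2(x,t)\,dx .
\]

Onsager predicted that $1/3$ is the H\"older exponent above which $e_v$ has to be
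constant. Conservation above $1/3$ is a theorem of Constantin, E and Titi
\cite{CET}. Its failure below $1/3$ was proved by Isett \cite{Is}, with the convex
integration method that De Lellis and Sz\'ekelyhidi brought to the subject
\cite{DS}. Buckmaster, De Lellis, Sz\'ekelyhidi and Vicol \cite{BDSV} then
shortened the argument and prescribed any smooth positive energy. Even below the
threshold the energy is not arbitrary: by \cite{Is15}, a $C^\theta$ solution
satisfies
\begin{equation}\label{en_reg}
|e_v(t)-e_v(s)|\le C|t-s|^{\theta^*},\qquad \theta^*:=\frac{2\theta}{1-\theta}.
\end{equation}
Isett and Oh showed that this exponent is sharp for $\theta<1/5$ \cite{IO1,IO2},
and they proposed the following \cite[Conjecture 1]{IO1}.

\begin{Con}
Let $\theta<1/3$. In the space of $C^\theta$ weak solutions, those whose energy
lies in none of the spaces $W^{\theta^*+\eps,p}(I)$, with $\eps>0$, $p\ge1$ and $I$
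an open interval, form a residual set.
\end{Con}

De Rosa and Tione \cite{DT} established this in a closed subspace, together with
two related results. Our purpose is to give a simpler proof of their three
theorems. The first one prescribes a rough energy.

\begin{theorem}\label{t_exist}
Let $\theta\in(0,1/3)$ and $\gamma>0$ satisfy $\theta^*+\gamma<1$, and let
$e\in C^{\theta^*+\gamma}([0,T])$ be strictly positive. Then \eqref{E} has a weak
solution $v\in C^\theta(\T^3\times[0,T])$ with $e_v=e$ on $[0,T]$.
\end{theorem}

Let $C_\theta$ be the complete metric space of all weak solutions in
$C^\theta(\T^3\times[0,T])$, with the distance $\|u-v\|_{C^\theta_{x,t}}$, and let
$X_\theta$ be the closure of $\bigcup_{\theta'>\theta}C_{\theta'}$ in $C_\theta$.
Denote by $W^{\theta^*}$ the set of functions that belong to
$W^{\theta^*+\eps,p}(I)$ for some $\eps>0$, some $p\ge1$ and some open interval
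$I\subset[0,T]$, and put
\[
Y_\theta=\{v\in X_\theta:\ e_v\in C^{\theta^*}([0,T])\setminus W^{\theta^*}\}.
\]

\begin{theorem}\label{t_baire}
If $0<\theta<1/3$, then $Y_\theta$ is a residual subset of $X_\theta$.
\end{theorem}

\begin{theorem}\label{t_smooth}
If $0<\theta<1/3$, then the smooth solutions of \eqref{E} form a nowhere dense
subset of $C_\theta$.
\end{theorem}

The proof in \cite{DT} modifies the scheme of \cite{BDSV}, and takes from there
the gluing step and the estimates on the perturbation and on the new stress. Here
the whole construction is carried out, and the only PDE results we quote are
Schauder's estimate and the local existence theory for smooth solutions of
\eqref{E}. We keep the three steps of \cite{Is,BDSV}, namely mollification, gluing
and perturbation, but three changes remove most of the technical work.

\begin{enumerate}
\item \emph{The Reynolds stress need not be symmetric.} The transport, Nash and
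oscillation errors are then exact divergences of explicit small matrices, see
\eqref{newR}. Fourier expansions, the stationary phase lemma and the estimates on
derivatives of arbitrarily high order all disappear.
\item \emph{The gluing error is controlled by one linear equation.} If $d$ is the
difference between an exact and an approximate solution, then
$\nabla\Delta^{-1}d$ solves a transport equation with a right hand side of order
zero (Lemma \ref{l:G}). This bounds at once $d$, a symmetric inverse divergence
of $d$, and their material derivatives. No commutator estimate for singular
integrals is used.
\item \emph{The inductive step involves a single scale.} It contains no sequence
of parameters and no constant that has to be tracked. It can therefore be started
directly from the spatial mollification of any H\"older solution, and the three
theorems follow from one statement, Proposition \ref{p:near}.
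\end{enumerate}

The other ideas are borrowed. Gluing is due to Isett \cite{Is}, who also obtains
the glued stress from a transport equation with nonlocal terms. Mikado flows are
due to Daneri and Sz\'ekelyhidi \cite{DaSz}. From \cite{BDSV} we take the choice of
scales, the use of a potential in the gluing step and the wavy cut-offs. The
identities \eqref{id1} and \eqref{id2} appear in the gluing step of that paper;
the point here is to apply them to the perturbation as well. The use we make of
\eqref{id1} is also the classical device of skew-symmetric flux correctors in
homogenization \cite{JKO}. Regularizing the energy at each step, and running the
Baire argument from the more regular solutions, are ideas of \cite{DT}.

\section{Notation and main inductive proposition}

\subsection{Notation}

Functions on $\T^3$ are identified with their periodic extensions. We write
$\|f\|_0$ for the supremum in space and time. For $0<\sigma\le1$, $[f]_\sigma$ is
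the supremum in time of the spatial H\"older seminorm, and
$\|f\|_\sigma=\|f\|_0+[f]_\sigma$. Space-time norms are written
$\|f\|_{C^\sigma_{x,t}}$. For a function of time alone, $[f]_\sigma$ is the
H\"older seminorm in time, and
\[
[f]_{W^{s,p}(I)}^p=\int_I\int_I\frac{|f(t)-f(t')|^p}{|t-t'|^{1+sp}}\,dt\,dt',
\qquad 0<s<1 .
\]
A set is residual if its complement is covered by countably many closed sets with
empty interior.

The matrices $\nabla v$ and $a\otimes b$ have entries $\partial_nv^m$ and $a^mb^n$
in row $m$ and column $n$, and the divergence of a matrix is taken row by row. The
symbol $A\star B$ stands for any bilinear expression with constant coefficients,
and $\mathbf e_1,\mathbf e_2,\mathbf e_3$ is the standard basis. The operator
$\Delta^{-1}$ removes the mean and inverts the Laplacian, and
$\PP=\Id-\nabla\Delta^{-1}\diver$. We use two classical facts.
\begin{itemize}
\item[(S)] For $0<\alpha<1$ the operators $\partial_m\partial_n\Delta^{-1}$ are
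bounded on $C^\alpha(\T^3)$ (Schauder's estimate, see \cite[Chapter 4]{GT}).
\item[(L)] A smooth divergence free field on $\T^3$, given at some time, is the
value of a unique smooth solution $u$ of \eqref{E} on a maximal open time
interval. Near a finite endpoint of this interval $\nabla u$ is unbounded (see
\cite[Chapter 17]{Ta}).
\end{itemize}

Fix a nonnegative $\varphi\in C_c^\infty(B_1(0))$ with integral one. Let $f_\ell$
be the convolution in space of $f$ with $\ell^{-3}\varphi(\cdot/\ell)$, and set
$Q_\ell(f)=f_\ell\otimes f_\ell-(f\otimes f)_\ell$. For $0<\sigma\le1$ and $j\ge0$,
\begin{equation}\label{moll}
\|f_\ell-f\|_0\le\ell^\sigma[f]_\sigma,\qquad
\|\nabla^{j+1}f_\ell\|_0\le C_j\ell^{\sigma-1-j}[f]_\sigma,\qquad
\|\nabla^jQ_\ell(f)\|_0\le C_j\ell^{2\sigma-j}[f]_\sigma^2 .
\end{equation}
Indeed, the left hand sides do not change when a constant is added to $f$. To
estimate them at a point $x$, subtract $f(x)$ and put the derivatives on the
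kernel. The last bound is the commutator estimate of \cite{CET}.

For vector fields $z$ and $B$, let $z\times\nabla B$ be the matrix whose $m$-th
row is $z\times\nabla B^m$.

\begin{lemma}
Let $\diver v=0$, $D=\partial_t+v\cdot\nabla$ and $\det\nabla\Phi=1$. For all
vector fields $z,B,U$,
\begin{align}
(\curl z\cdot\nabla)B&=\diver(z\times\nabla B),\label{id1}\\
D\curl z&=\sum_m\partial_m(\mathbf e_m\times Dz-\nabla v^m\times z),\label{id2}\\
\curl\big(\nabla\Phi^TU(\Phi)\big)&=(\nabla\Phi)^{-1}(\curl U)(\Phi).\label{id3}
\end{align}
\end{lemma}

\begin{proof}
The first identity is $\diver(z\times\nabla f)=\nabla f\cdot\curl z$. For the
second, combine $\curl Dz=D\curl z+\sum_m\nabla v^m\times\partial_mz$ with
$\sum_m\partial_m\nabla v^m=0$. The left hand side of the third is
$\sum_{m,n}\partial_nU^m(\Phi)\,\nabla\Phi^n\times\nabla\Phi^m$, and the columns of
$(\nabla\Phi)^{-1}$ are $\nabla\Phi^2\times\nabla\Phi^3$,
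$\nabla\Phi^3\times\nabla\Phi^1$ and $\nabla\Phi^1\times\nabla\Phi^2$.
\end{proof}

\subsection{Inductive proposition}

A solution of the Euler--Reynolds system is a continuous pair $(v,R)$ on
$\T^3\times[0,T]$ such that, in the sense of distributions,
\begin{equation}\label{ER}
\partial_tv+\PP\diver(v\otimes v-R)=0,\qquad\diver v=0 .
\end{equation}
Here $R$ is \emph{any} $3\times3$ matrix field. For $R=0$ we recover the
continuous weak solutions of \eqref{E}. If $(v,R)$ solves \eqref{ER}, so does
$(v_\ell,R_\ell+Q_\ell(v))$, and $v_\ell$ is $C^1$ in time with values in
$C^\infty(\T^3)$. We also have
\begin{equation}\label{energy}
e_{v_\ell}-e_v=\int_{\T^3}\tr Q_\ell(v)\,dx,\qquad
e_v'=-2\int_{\T^3}\nabla v:R\,dx,
\end{equation}
the second identity for solutions that are smooth in space.

In the next statement $\ell$ is a length, $\delta^{1/2}$ is a velocity and $\tau$
is the corresponding time.

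\begin{prop}\label{p:main}
Given $\alpha\in(0,1)$ and $K\ge1$, there are $C>0$ and $\ell_*\in(0,1)$, depending
on nothing else, with the following property. Let $0<\ell\le\ell_*$,
$\delta\ge\ell^2$ and $\tau=\ell\delta^{-1/2}$. Suppose that a solution $(v,R)$ of
\eqref{ER} and a function $E\in C^1([0,T])$ satisfy
\begin{gather}
\|\nabla v\|_0\le\ell^{2\alpha}\tau^{-1},\qquad
\|R\|_0\le\ell^{2\alpha}\delta,\label{hyp1}\\
E\le K,\qquad|E'|\le K\delta\tau^{-1},\qquad
K^{-1}\delta\le E-e_v\le K\delta.\label{hyp2}
\end{gather}
Then for every integer $\lambda\ge\ell^{-1}$ there is a solution
$(\hat v,\hat R)$ of \eqref{ER} with
\begin{equation}\label{concl}
\|\hat v-v\|_0+\lambda^{-1}\|\nabla\hat v\|_0\le C\delta^{1/2},\qquad
\|\hat R\|_0+\|E-e_{\hat v}\|_0\le C\frac{\delta}{\lambda\ell}.
\end{equation}
\end{prop}

The proof occupies Sections \ref{s:glue} and \ref{s:pert}.

\section{Proof of the main theorems}

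We first iterate Proposition \ref{p:main}, starting from an arbitrary H\"older
solution.

\begin{prop}\label{p:near}
Let $0<\theta<\eta<1/3$, $K\ge1$ and $\eps>0$. There is $\delta_*\in(0,1)$,
depending only on these numbers and not on $T$, such that the following holds for
$0<\delta\le\delta_*$. If $u\in C_\eta$ and $e\in C^{\eta^*}([0,T])$ satisfy
\[
\|u\|_\eta\le K,\qquad[e]_{\eta^*}\le K,\qquad
K^{-1}\delta\le e-e_u\le K\delta,
\]
then there is $v\in\bigcup_{\theta'>\theta}C_{\theta'}$ with $e_v=e$ and
$\|v-u\|_{C^\theta_{x,t}}\le\eps$.
\end{prop}

\begin{proof}
Fix $\theta<\theta'<\beta<\eta$. Choose $b>1$ close to $1$, and then $\alpha>0$
small, so that
\begin{equation}\label{param}
b\theta'<\beta,\qquad b(1-\eta^*)\le1-\beta^*,\qquad 2\alpha<\eta-\beta,\qquad
5b\alpha<(b-1)(1-3\beta).
\end{equation}
Set
\[
\ell_0=\delta^{\frac1{2\beta}},\qquad\ell_{q+1}=\ell_q^b,\qquad
\delta_q=\ell_q^{2\beta},\qquad\tau_q=\ell_q^{1-\beta},
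\]
so that $\delta_0=\delta$, $\tau_q=\ell_q\delta_q^{-1/2}$ and
$\delta_q=\tau_q^{\beta^*}$. In this proof, implicit constants depend only on $K$
and on the exponents. The symbol $o(\cdot)$ refers to $\delta\to0$, and is uniform
in $q,T,u$ and $e$. For small $\delta$ we construct solutions $(v_q,R_q)$ of
\eqref{ER} with
\begin{equation}\label{ind}
\|\nabla v_q\|_0\le\ell_q^{2\alpha}\tau_q^{-1},\qquad
\|R_q\|_0\le\ell_q^{2\alpha}\delta_q,\qquad
\frac{\delta_q}{2K}\le e-e_{v_q}\le2K\delta_q .
\end{equation}

Take $(v_0,R_0)=(u_{\ell_0},Q_{\ell_0}(u))$. By \eqref{moll} and \eqref{energy},
$\|\nabla v_0\|_0\lesssim\ell_0^{\eta-1}$ and
$\|R_0\|_0+\|e_{v_0}-e_u\|_0\lesssim\ell_0^{2\eta}$. Since $2\alpha<\eta-\beta$,
this gives \eqref{ind} for $q=0$.

Assume \eqref{ind} for some $q$. Extend $e$ by $e(T)$ for $t>T$, and define
\[
E_q(t)=\frac1{\tau_{q+1}}\int_t^{t+\tau_{q+1}}e(s)\,ds-\delta_{q+1}.
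\]
Then $E_q\le K^2+K$. Using $\eta^*>\beta^*$ and the second condition in
\eqref{param}, we get
\begin{equation}\label{Eq}
|e-E_q-\delta_{q+1}|\le K\tau_{q+1}^{\eta^*}=o(\delta_{q+1}),\qquad
|E_q'|\le K\tau_{q+1}^{\eta^*-1}\le K\tau_q^{\beta^*-1}=K\delta_q\tau_q^{-1}.
\end{equation}
As $\delta_{q+1}=o(\delta_q)$, the hypotheses of Proposition \ref{p:main} hold for
$(v_q,R_q)$, $E_q$, $\ell_q$ and $\delta_q$, with $4K^2$ in place of $K$. Let
$(v_{q+1},R_{q+1})$ be the pair obtained with
\[
\lambda=\Big\lceil\frac{\delta_q}{\ell_q\,\delta_{q+1}}\,
\ell_{q+1}^{-3\alpha}\Big\rceil\ge\ell_q^{-1}.
\]
By \eqref{concl},
\begin{gather*}
\|R_{q+1}\|_0+\|E_q-e_{v_{q+1}}\|_0\lesssim\ell_{q+1}^{3\alpha}\delta_{q+1},\\
\|\nabla v_{q+1}\|_0\lesssim\ell_q^{3\beta-1}\ell_{q+1}^{-2\beta-3\alpha}
=\ell_q^{(b-1)(1-3\beta)-5b\alpha}\cdot\ell_{q+1}^{2\alpha}\tau_{q+1}^{-1}.
\end{gather*}
The last condition in \eqref{param} now yields the first two bounds of \eqref{ind}
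for $q+1$. The third follows from \eqref{Eq}, which gives
$e-e_{v_{q+1}}=(1+o(1))\delta_{q+1}$.

By \eqref{concl} and \eqref{ind} we have $\|v_{q+1}-v_q\|_0\lesssim\ell_q^\beta$
and $\|\nabla(v_{q+1}-v_q)\|_0\le2\ell_{q+1}^{\beta-1}
\le2\ell_q^\beta\ell_{q+1}^{-1}$. Interpolating,
\[
\|v_{q+1}-v_q\|_{\theta'}\lesssim\ell_q^{\beta-b\theta'},
\]
which is summable. Hence $v_q$ converges uniformly to a field $v$ with
$\|v\|_{\theta'}\lesssim1$ and $\|v-u\|_0\lesssim\delta^{1/2}$. By \eqref{ind}, $v$
is a weak solution of \eqref{E} and $e_v=e$. Proposition \ref{p:time} shows that
$\|u\|_{C^{\theta'}_{x,t}}+\|v\|_{C^{\theta'}_{x,t}}\lesssim1$. Interpolating once
more, $\|v-u\|_{C^\theta_{x,t}}\lesssim\delta^{(1-\theta/\theta')/2}$, and this is
at most $\eps$ when $\delta$ is small.
\end{proof}

\begin{corollary}\label{c:osc}
Let $0<\theta<\eta<1/3$, $u\in C_\eta$ and $g_h(t)=h^{\eta^*}(2+\sin(t/h))$. For
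every $\eps>0$ and every sufficiently small $h>0$ there is $v\in X_\theta$ with
$\|v-u\|_{C^\theta_{x,t}}\le\eps$ and $e_v=e_u+g_h$.
\end{corollary}

\begin{proof}
With $\delta=h^{\eta^*}$ we have $\delta\le g_h\le3\delta$ and
$[g_h]_{\eta^*}\le2$. Moreover $[e_u]_{\eta^*}<\infty$ by Proposition
\ref{p:time}. So Proposition \ref{p:near} applies to $e=e_u+g_h$, with $K$
independent of $h$.
\end{proof}

\subsection{Proof of Theorem \ref{t_exist}}
Define $\eta\in(\theta,1/3)$ by $\eta^*=\theta^*+\gamma$. Take $K\ge1$ with
$K^{-1}\le e\le K$ and $[e]_{\eta^*}\le K$. Let $\delta_*$ be given by Proposition
\ref{p:near} for $\eps=1$, and put $\Gamma=\delta_*^{1/2}$. On $[0,T/\Gamma]$, the
function $\tilde e(t)=\Gamma^2e(\Gamma t)$ satisfies the hypotheses of that
proposition with $u=0$ and $\delta=\delta_*$. It is therefore the energy of a
$C^\theta$ solution $\tilde v$. The field
$v(x,t)=\Gamma^{-1}\tilde v(x,t/\Gamma)$ solves \eqref{E} on $[0,T]$ and has energy
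$e$.\qed

\subsection{Proof of Theorem \ref{t_baire}}
By Proposition \ref{p:time}, $e_v\in C^{\theta^*}$ for every $v\in X_\theta$. On a
bounded interval $W^{\sigma,p}\subset W^{s,1}$ whenever $0<s<\min\{\sigma,1\}$; for
$\sigma<1$ this is H\"older's inequality for the measure $dt\,dt'/|t-t'|$. Hence
$X_\theta\setminus Y_\theta$ is covered by the countably many sets
\[
\mathcal C_{s,I,n}=\{v\in X_\theta:\ [e_v]_{W^{s,1}(I)}\le n\},
\]
where $s\in(\theta^*,1)$ is rational, $I\subset[0,T]$ is an open interval with
rational endpoints and $n\in\N$. These sets are closed by Fatou's lemma.

Suppose that one of them has nonempty interior. By the definition of $X_\theta$,
the interior contains some $u\in C_\eta$ with $\eta>\theta$. Lowering $\eta$, we
may assume that $\eta<1/3$ and $\eta^*<s$. Corollary \ref{c:osc} then implies
$[g_h]_{W^{s,1}(I)}\le2n$ for all small $h$. On the other hand $I/h$ contains at
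least $|I|/(4\pi h)$ disjoint periods of the sine when $h$ is small. So, for some
$c>0$ independent of $h$,
\[
[g_h]_{W^{s,1}(I)}=h^{\eta^*+1-s}[\sin]_{W^{s,1}(I/h)}\ge c\,h^{\eta^*-s}.
\]
The right hand side tends to infinity as $h\to0$, a contradiction.\qed

\subsection{Proof of Theorem \ref{t_smooth}}
Let $S$ be the set of smooth solutions. Every element of its closure
$\overline S$ in $C_\theta$ has constant energy. If $\overline S$ had nonempty
interior, this interior would contain a smooth solution $u$. But by Corollary
\ref{c:osc} every neighbourhood of $u$ contains solutions with nonconstant
energy.\qed

\section{Proof of Proposition \ref{p:main}: mollification and gluing}\label{s:glue}

The proof has three steps:
\begin{itemize}
\item[1.] mollification, $(v,R)\mapsto(v_\ell,\tilde R)$;
\item[2.] gluing, $(v_\ell,\tilde R)\mapsto(\bar v,\bar R)$;
\item[3.] perturbation, $(\bar v,\bar R)\mapsto(\hat v,\hat R)$.
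\end{itemize}
This section contains the first two. From now on implicit constants depend only on
$\alpha$ and $K$, and
\[
\kappa:=\ell^\alpha
\]
is as small as we wish, by the choice of $\ell_*$. Recall that $\tau\le1$ and
$\ell/\tau=\delta^{1/2}$. At each fixed time we use the norm
\[
\nn f=\sum_{j=0}^3\ell^j\|\nabla^jf\|_{C^\alpha(\T^3)} .
\]
The Leibniz rule, (S) and interpolation give
\begin{equation}\label{rules}
\nn{fg}\lesssim\nn f\nn g,\qquad\nn{\nabla^2\Delta^{-1}f}\lesssim\nn f,\qquad
\nn f\lesssim\kappa^{-1}\max_{0\le j\le4}\ell^j\|\nabla^jf\|_0 .
\end{equation}

\begin{lemma}\label{l:transport}
Let $J$ be an interval of length at most $3\tau$, let $t_0\in J$, and let $B$ and
$f$ be $C^1$ on $J$ with values in $C^\infty(\T^3)$. Write
$D_B=\partial_t+B\cdot\nabla$. If on $J$
\[
\nn{\nabla B}\le\tau^{-1},\qquad\nn{D_Bf}\lesssim\tau^{-1}(\nn f+A)
\]
for a constant $A\ge0$, then $\nn f+\tau\nn{D_Bf}\lesssim\nn{f(t_0)}+A$ on $J$.
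\end{lemma}

\begin{proof}
For $j\le3$, the difference between $D_B(\ell^j\nabla^jf)$ and
$\ell^j\nabla^jD_Bf$ is a sum of terms
\[
(\ell^{m-1}\nabla^mB)\star(\ell^{j-m+1}\nabla^{j-m+1}f),\qquad1\le m\le j .
\]
Thus $\|D_B(\ell^j\nabla^jf)\|_{C^\alpha}\lesssim\tau^{-1}(\nn f+A)$. The flow maps
of $B$ between times in $J$ are uniformly Lipschitz, so composing with them
increases $C^\alpha$ norms by at most a constant factor. Integrating along
trajectories,
\[
\nn{f(t)}\lesssim\nn{f(t_0)}+A+\tau^{-1}\Big|\int_{t_0}^t\nn{f(s)}\,ds\Big|,
\]
and Gr\"onwall's inequality concludes the proof.
\end{proof}

\subsection{Mollification}
Let $\tilde R=R_\ell+Q_\ell(v)$, so that $(v_\ell,\tilde R)$ solves \eqref{ER}. We
use \eqref{moll} with $\sigma=1$, the bound
$\|\nabla^jR_\ell\|_0\lesssim\ell^{-j}\|R\|_0$ for $j\le4$, and \eqref{energy},
\eqref{hyp1}, \eqref{rules}. They give
\begin{equation}\label{est_moll}
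\nn{\nabla v_\ell}\lesssim\kappa\tau^{-1},\qquad
\nn{\tilde R}\lesssim\kappa\delta,\qquad
\|v_\ell-v\|_0\lesssim\kappa\delta^{1/2},\qquad
\|e_{v_\ell}-e_v\|_0\lesssim\kappa\delta .
\end{equation}

\subsection{Exact solutions}
For each integer $i\ge0$ with $(i-1)\tau<T$, set
\[
J_i=[(i-1)\tau,(i+1)\tau]\cap[0,T],\qquad s_i=\min\{i\tau,T\}\in J_i,
\]
and let $u_i$ be the smooth solution of \eqref{E} with $u_i(s_i)=v_\ell(s_i)$. It
satisfies
\[
(\partial_t+u_i\cdot\nabla)\nabla u_i
=-(\nabla u_i)^2+\nabla^2\Delta^{-1}\tr(\nabla u_i)^2 .
\]
Consider a subinterval of $J_i$, containing $s_i$, on which $u_i$ exists and
$\nn{\nabla u_i}\le\tau^{-1}$. There the right hand side has norm
$\lesssim\tau^{-1}\nn{\nabla u_i}$. Lemma \ref{l:transport} and \eqref{est_moll}
then improve the bound to
\begin{equation}\label{est_u}
\nn{\nabla u_i}\lesssim\kappa\tau^{-1}.
\end{equation}
Since $\kappa$ is small, a continuity argument and (L) show that $u_i$ exists and
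satisfies \eqref{est_u} on the whole of $J_i$.

The fields $u_i$ and $v_\ell$ both conserve their mean, so $d_i=u_i-v_\ell$ has
mean zero. Define
\[
G_i=\nabla\Delta^{-1}d_i,\qquad D=\partial_t+v_\ell\cdot\nabla .
\]
Because $\diver d_i=0$, we have
\begin{equation}\label{Galg}
\diver G_i=d_i,\qquad\diver G_i^T=0,\qquad\tr G_i=0 .
\end{equation}

\begin{lemma}\label{l:G}
On $J_i$ it holds that $\nn{G_i}+\tau\nn{DG_i}\lesssim\kappa\delta\tau$.
\end{lemma}

\begin{proof}
Let $y=\Delta^{-1}d_i$, so that $G_i=\nabla y$ and $d_i=-\curl\curl y$. Subtracting
the equations for $u_i$ and $v_\ell$, and using \eqref{id1}, we find a scalar $\pi$
with
\[
Dd_i+\nabla\pi=-(d_i\cdot\nabla)u_i-\diver\tilde R
=\diver(\curl y\times\nabla u_i-\tilde R).
\]
Since $v_\ell$ and $y$ are divergence free,
\[
\Delta Dy=Dd_i+\sum_{m,n}\partial_m\big((\partial_mv_\ell^n
+\partial_nv_\ell^m)\,\partial_ny\big),\qquad
\diver Dy=\sum_{m,n}\partial_mv_\ell^n\,\partial_ny^m .
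\]
In other words, $Dy$ solves the Stokes system
$\Delta Dy+\nabla\pi=\diver F$, $\diver Dy=g$, with data
\[
F=G_i\star\nabla u_i+G_i\star\nabla v_\ell-\tilde R,\qquad
g=G_i\star\nabla v_\ell .
\]
Solving it and using $DG_i=\nabla Dy-G_i\nabla v_\ell$, we arrive at
\begin{equation}\label{eqG}
DG_i=\nabla\Delta^{-1}\PP\diver F+\nabla^2\Delta^{-1}g-G_i\nabla v_\ell .
\end{equation}
The operators on the right are built from $\nabla^2\Delta^{-1}$. By \eqref{rules},
\eqref{est_moll} and \eqref{est_u}, we get
$\nn{DG_i}\lesssim\tau^{-1}\nn{G_i}+\kappa\delta$. As $G_i(s_i)=0$, Lemma
\ref{l:transport} with $A=\kappa\delta\tau$ gives the claim.
\end{proof}

From $d_i=\diver G_i$ and $Dd_i=\diver DG_i+\nabla v_\ell\star\nabla G_i$ we deduce
that, on $J_i$,
\begin{equation}\label{est_d}
\sum_{j=0}^2\ell^j\|\nabla^jd_i\|_0+\tau\|Dd_i\|_0
\lesssim\kappa\delta\tau\ell^{-1}=\kappa\delta^{1/2}.
\end{equation}

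\subsection{The glued pair}
Fix a smooth $\chi_0:\R\to[0,1]$ which equals $0$ on $(-\infty,\frac14]$ and $1$ on
$[\frac34,\infty)$. On $[i\tau,(i+1)\tau]\cap[0,T]$, for $0\le i\tau<T$, write
$\chi(t)=\chi_0(t/\tau-i)$, $d=d_{i+1}-d_i=u_{i+1}-u_i$ and $H=G_{i+1}-G_i$. Define
there
\[
\bar v=(1-\chi)u_i+\chi u_{i+1},\qquad
\bar R=\chi'\,(H+H^T)-\chi(1-\chi)\big(d\otimes d-\tfrac13|d|^2\Id\big).
\]
Put $\bar D=\partial_t+\bar v\cdot\nabla$ and
\[
\|f\|_*=\sum_{j=0}^2\ell^j\|\nabla^jf\|_0+\tau\|\bar Df\|_0,
\]
where the suprema are taken over the times at which $f$ is defined. This norm
satisfies $\|fg\|_*\lesssim\|f\|_*\|g\|_*$. Also, $\|F(f)\|_*\lesssim1$ whenever
$\|f\|_*\lesssim1$ and $f$ takes values in a fixed compact set near which the fixed
function $F$ is smooth.

\begin{prop}\label{p:glue}
The pair $(\bar v,\bar R)$ is a smooth solution of \eqref{ER}. The matrix $\bar R$
is symmetric and trace free, and it vanishes unless
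$t/\tau\in\Z+[\frac14,\frac34]$. Moreover
\begin{equation}\label{est_glue}
\|\bar v-v\|_0\lesssim\kappa\delta^{1/2},\qquad
\nn{\nabla\bar v}\lesssim\kappa\tau^{-1},\qquad
\|\bar R\|_*\lesssim\kappa\delta,\qquad
\|e_{\bar v}-e_v\|_0+\tau\|e_{\bar v}'\|_0\lesssim\kappa\delta .
\end{equation}
\end{prop}

\begin{proof}
Near $t=i\tau$ we have $(\bar v,\bar R)=(u_i,0)$, so the pair is smooth. The
equation and the algebraic properties of $\bar R$ follow from \eqref{Galg} and
\[
\bar v\otimes\bar v=(1-\chi)\,u_i\otimes u_i+\chi\,u_{i+1}\otimes u_{i+1}
-\chi(1-\chi)\,d\otimes d .
\]
By \eqref{est_d}, $\|\bar v-v_\ell\|_0\lesssim\kappa\delta^{1/2}=\kappa\ell/\tau$.
With \eqref{est_moll} this gives the first estimate, and the second follows from
\eqref{est_u}. It also gives
$\tau\|\bar Df-Df\|_0\lesssim\ell\|\nabla f\|_0$ for every $f$. Hence Lemma
\ref{l:G} and \eqref{est_d} yield $\|H\|_*\lesssim\kappa\delta\tau$ and
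$\|d\|_*\lesssim\kappa\delta^{1/2}$. Since $\|\chi\|_*+\tau\|\chi'\|_*\lesssim1$,
the bound on $\bar R$ follows, and with \eqref{energy} so does the bound on
$e_{\bar v}'$. Finally, $\bar v-v_\ell=\diver\bar G$ with
$\bar G=(1-\chi)G_i+\chi G_{i+1}$, whence
\[
|e_{\bar v}-e_{v_\ell}|
=\Big|\int_{\T^3}\big(|\bar v-v_\ell|^2-2\nabla v_\ell:\bar G\big)\,dx\Big|
\lesssim\kappa^2\delta .
\]
Together with \eqref{est_moll}, this bounds $e_{\bar v}-e_v$.
\end{proof}

\section{Perturbation}\label{s:pert}

\subsection{Mikado flows and cut-offs}
Let $\Lambda$ consist of the six vectors $\mathbf e_m\pm\mathbf e_n$, $m<n$. The
matrices $k\otimes k$, $k\in\Lambda$, form a basis of the symmetric matrices, and
their sum is $4\Id$. So there are smooth functions $\gamma_k$ such that
\begin{equation}\label{geom}
M=\sum_{k\in\Lambda}\gamma_k(M)^2\,k\otimes k
\end{equation}
for all symmetric $M$ near $\Id$.

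Two closed lines $x_k+\R k$ and $x_{k'}+\R k'$ in $\T^3$ meet only if $x_k-x_{k'}$
lies in the null set $\R k+\R k'+\Z^3$. We may therefore choose six disjoint lines,
one for each $k\in\Lambda$. Taking suitable functions of the distance to these
lines, we obtain $\psi_k\in C^\infty(\T^3)$ with disjoint supports and
\[
k\cdot\nabla\psi_k=0,\qquad\int_{\T^3}\psi_k\,dx=0,\qquad
\int_{\T^3}\psi_k^2\,dx=1 .
\]
The fields $\psi_kk$ and $(\psi_k^2-1)k$ are divergence free and have mean zero.
Hence there are smooth periodic fields $U_k$ and $V_k$ with
\begin{equation}\label{pot}
\curl U_k=\psi_kk,\qquad\curl V_k=(\psi_k^2-1)k .
\end{equation}

Next, fix a smooth $\zeta:\R\to[0,1]$ which is positive exactly on $(0,1)$ and
equals $1$ on $[\frac18,\frac78]$. For $i\in\Z$ set
\[
\zeta_i(x,t)=\zeta\big(t/\tau-i+\tfrac18\sin2\pi x_1\big),\qquad
\mu(t)=\sum_i\int_{\T^3}\zeta_i^2(x,t)\,dx .
\]
Then $\zeta_i\zeta_j=0$ for $i\ne j$. Furthermore $\zeta_i=1$ when
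$t/\tau-i\in[\frac14,\frac34]$, so that $\sum_i\zeta_i^2\bar R=\bar R$. Since
$\zeta_i$ vanishes unless $t/\tau-i\in(-\frac18,\frac98)$, at most two indices $i$
contribute at any given time.

For fixed $t$, the sum $\sum_i\zeta_i^2$ vanishes for only finitely many values of
$x_1\in[0,1]$. Thus $\mu$ is a fixed smooth, positive and $1$-periodic function of
$t/\tau$. By \eqref{hyp2} and \eqref{est_glue}, the function
\[
\rho(t)=\frac{E(t)-e_{\bar v}(t)}{3\mu(t)}
\]
satisfies $\delta\lesssim\rho\lesssim\delta$ and $|\rho'|\lesssim\delta/\tau$. In
particular $e_{\bar v}\le E\le K$. It follows that
$\|\bar v\|_0\lesssim K^{1/2}+\|\nabla\bar v\|_0\lesssim\tau^{-1}$, and therefore
$\|\zeta_i\|_*\lesssim1$.

\subsection{The new velocity}
Whenever $I_i=((i-1)\tau,(i+2)\tau)\cap[0,T]$ is nonempty, pick $t_i\in I_i$ and
let $\Phi_i$ solve
\[
\bar D\Phi_i=0\ \text{ on }I_i,\qquad\Phi_i(x,t_i)=x .
\]
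Then $\Phi_i-x$ is periodic, $\det\nabla\Phi_i=1$ and
$\bar D\nabla\Phi_i=-\nabla\Phi_i\nabla\bar v$. Lemma \ref{l:transport}, applied to
$f=\nabla\Phi_i-\Id$ with $A=\kappa$, gives
$\|\nabla\Phi_i-\Id\|_*\lesssim\kappa$. By \eqref{est_glue}, the symmetric matrix
\[
M_i=\nabla\Phi_i\,(\Id-\rho^{-1}\bar R)\,\nabla\Phi_i^T
\]
also satisfies $\|M_i-\Id\|_*\lesssim\kappa$. We can thus define
\[
a_{ik}=\zeta_i\,\rho^{1/2}\gamma_k(M_i),\qquad\xi_{ik}=(\nabla\Phi_i)^{-1}k,\qquad
B_{ik}=a_{ik}^2\xi_{ik},
\]
and we have
\begin{equation}\label{est_a}
\|a_{ik}\|_*\lesssim\delta^{1/2},\qquad\|B_{ik}\|_*\lesssim\delta .
\end{equation}
Expressions containing a factor $\zeta_i$ are extended by zero outside $I_i$. By
\eqref{geom},
\begin{equation}\label{cancel}
\sum_{i,k}a_{ik}^2\,\xi_{ik}\otimes\xi_{ik}=\sum_i\zeta_i^2(\rho\Id-\bar R)
=\rho\sum_i\zeta_i^2\Id-\bar R .
\end{equation}

The oscillations are carried by the fields
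\[
Z_{ik}=\lambda^{-1}\nabla\Phi_i^TU_k(\lambda\Phi_i),\qquad
\tilde Z_{ik}=\lambda^{-1}\nabla\Phi_i^TV_k(\lambda\Phi_i),
\]
which are periodic because $\lambda$ is an integer. By \eqref{id3} and \eqref{pot},
\begin{equation}\label{curlZ}
\curl Z_{ik}=\psi_k(\lambda\Phi_i)\,\xi_{ik},\qquad
\curl\tilde Z_{ik}=\big(\psi_k^2(\lambda\Phi_i)-1\big)\,\xi_{ik}.
\end{equation}
Since $\bar D\Phi_i=0$, $\|\nabla\Phi_i\|_*\lesssim1$ and $\ell^{-1}\le\lambda$,
\begin{equation}\label{est_Z}
\sum_{j=0}^2\lambda^{-j}\|\nabla^jZ_{ik}\|_0+\tau\|\bar DZ_{ik}\|_0
+\|\tilde Z_{ik}\|_0\lesssim\lambda^{-1}.
\end{equation}
We now set
\[
z=\sum_{i,k}a_{ik}Z_{ik},\qquad w=\curl z,\qquad\hat v=\bar v+w .
\]
The field $\hat v$ is divergence free, smooth in space and $C^1$ in time. The
principal part of $w$ is
\[
w_o=\sum_{i,k}a_{ik}\psi_k(\lambda\Phi_i)\,\xi_{ik},\qquad\text{and}\qquad
w-w_o=\sum_{i,k}\nabla a_{ik}\times Z_{ik}.
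\]
From \eqref{est_a} and \eqref{est_Z} we obtain
\begin{equation}\label{est_w}
\|z\|_0+\tau\|\bar Dz\|_0\lesssim\frac{\delta^{1/2}}{\lambda},\qquad
\|w\|_0+\lambda^{-1}\|\nabla w\|_0\lesssim\delta^{1/2},\qquad
\|w-w_o\|_0\lesssim\frac{\delta^{1/2}}{\lambda\ell}.
\end{equation}
As $\tau^{-1}=\delta^{1/2}/\ell\le\lambda\delta^{1/2}$, the first estimate in
\eqref{concl} follows from \eqref{est_glue} and \eqref{est_w}.

\subsection{The new Reynolds stress and the energy}
The product of two different terms of $w_o$ vanishes, because $\zeta_i\zeta_j=0$
for $i\ne j$ and $\psi_k\psi_{k'}=0$ for $k\ne k'$. Writing
$\psi_k^2=1+(\psi_k^2-1)$ and using \eqref{cancel} and \eqref{curlZ}, we get
\begin{equation}\label{ww}
w_o\otimes w_o+\bar R=\rho\sum_i\zeta_i^2\Id
+\sum_{i,k}B_{ik}\otimes\curl\tilde Z_{ik}.
\end{equation}
Since $(\bar v,\bar R)$ solves \eqref{ER},
\[
\partial_t\hat v+\PP\diver(\hat v\otimes\hat v)
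=\PP\big(\bar Dw+(w\cdot\nabla)\bar v+\diver(w\otimes w+\bar R)\big).
\]
Let $L$ be the matrix whose $m$-th column is
$\mathbf e_m\times\bar Dz-\nabla\bar v^m\times z$. By \eqref{id2} and \eqref{id1},
\[
\bar Dw=\diver L,\qquad(w\cdot\nabla)\bar v=\diver(z\times\nabla\bar v),\qquad
\diver(B_{ik}\otimes\curl\tilde Z_{ik})=\diver(\tilde Z_{ik}\times\nabla B_{ik}).
\]
The divergence of the first term on the right of \eqref{ww} is a gradient, which
$\PP$ annihilates. Hence $(\hat v,\hat R)$ solves \eqref{ER} with
\begin{equation}\label{newR}
\hat R=L+z\times\nabla\bar v+(w\otimes w-w_o\otimes w_o)
+\sum_{i,k}\tilde Z_{ik}\times\nabla B_{ik}.
\end{equation}
By \eqref{est_glue}, \eqref{est_a}, \eqref{est_Z} and \eqref{est_w}, the first two
terms are $\lesssim\delta^{1/2}/(\lambda\tau)=\delta/(\lambda\ell)$, and the last
two are $\lesssim\delta/(\lambda\ell)$ as well.

It remains to check the energy. Take the trace of \eqref{ww} and integrate, using
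$\tr\bar R=0$ and $3\rho\mu=E-e_{\bar v}$. After moving each curl onto the other
factor, we find
\[
e_{\hat v}-E=\int_{\T^3}\Big(2z\cdot\curl\bar v+|w|^2-|w_o|^2
+\sum_{i,k}\tilde Z_{ik}\cdot\curl B_{ik}\Big)\,dx .
\]
The same estimates bound each term by a constant times $\delta/(\lambda\ell)$. This
proves the second estimate in \eqref{concl}, and with it Proposition
\ref{p:main}.\qed

\section{Final comments}

The symmetry of the stress is needed only in \eqref{cancel}, where $\bar R$ has to
be matched by a sum of tensor squares. The gluing step sees the old stress only
through its divergence, and it always returns a symmetric $\bar R$. This is why
\eqref{newR} can be left as it is. In \cite{BDSV,DT} a symmetric inverse divergence
is applied to the oscillatory errors, and the stationary phase lemma serves to
estimate the result.

The exponent $1/3$ can be read off from \eqref{concl}. Whatever the value of
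$\lambda$, one has $\|\nabla\hat v\|_0\|\hat R\|_0\lesssim\delta^{3/2}/\ell$. At the
next scale, \eqref{hyp1} allows this product to be as large as
$\delta_{q+1}^{3/2}/\ell_{q+1}$, up to a small power of $\ell_{q+1}$. There is room
to continue when $\delta_q^{3/2}/\ell_q=\ell_q^{3\beta-1}$ increases with $q$, that
is, when $\beta<1/3$.

Finally, Proposition \ref{p:near} needs the strict inequality $\theta<\eta$. As in
\cite{DT}, we can only perturb solutions that are more regular than $C^\theta$, and
this is the reason for working in $X_\theta$. The argument does not decide the
conjecture in the whole of $C_\theta$.

\appendix
\section{Time estimates}

The following estimates are due to Isett \cite{Is15}. For completeness we include
the short proof by mollification, which follows \cite{CD}.

\begin{prop}\label{p:time}
Let $0<\theta<1/3$ and let $u$ be a continuous weak solution of \eqref{E} with
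$\|u\|_\theta\le K$. Then $\|u\|_{C^\theta_{x,t}}+[e_u]_{\theta^*}\le C$, where $C$
depends only on $\theta$ and $K$.
\end{prop}

\begin{proof}
For every $\ell>0$ we have
$\partial_tu_\ell=-\sum_m\partial_m\big(\PP(u^mu)\big)_\ell$. By (S) and
\eqref{moll}, $\|\partial_tu_\ell\|_0\le C\ell^{\theta-1}$, and so
\[
|u(x,t)-u(x,s)|\le C\big(\ell^\theta+|t-s|\,\ell^{\theta-1}\big).
\]
The choice $\ell=|t-s|$ gives the first bound. Next, $(u_\ell,Q_\ell(u))$ solves
\eqref{ER}. By \eqref{energy} and \eqref{moll},
$|e_{u_\ell}-e_u|\le C\ell^{2\theta}$ and $|e_{u_\ell}'|\le C\ell^{3\theta-1}$.
Therefore
\[
|e_u(t)-e_u(s)|\le C\big(\ell^{2\theta}+|t-s|\,\ell^{3\theta-1}\big),
\]
and the choice $\ell=|t-s|^{1/(1-\theta)}$ gives \eqref{en_reg}.
\end{proof}

\end{document}
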